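\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\begin{document}

\begin{center} {\large Cellini's measure, base $q$ digits, and
semisimple conjugacy classes\\ of finite groups of Lie type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent AMS Primary Subject Classifications: 20G40, 20F55

\begin{abstract} A random semisimple class of a split, simply
connected finite group of Lie type determines a random conjugacy class
of the Weyl group. Fulman conjectured that its distribution is given
by a shuffling measure of Cellini, and proved this for type $C$ in odd
characteristic. Carter later proved it in general using the Brauer
complex. We give a short direct proof, valid in all types and
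characteristics. Cellini's inequalities say that certain integers
attached to the roots are base $q$ digits, and the theorem follows
from the recursion which shifts these digits. The argument also
attaches a Weyl group element to each semisimple class. An example in
$SL(4,3)$ shows that the shortest element rule proposed for this
purpose fails. \end{abstract}

\section{Introduction}

Riffle shuffles \cite{BD} have a well known link with finite fields.
By a theorem of Diaconis, McGrath, and Pitman \cite{DMP}, the cycle
lengths of a $q$-shuffle of $n$ cards are distributed like the degrees
of the irreducible factors of a random monic polynomial of degree $n$
over $F_q$. Their proof rests on the necklace bijection of Gessel and
Reutenauer \cite{GR}.

Fulman \cite{F1} proposed an analog for finite groups of Lie type (his
Conjecture 1). Polynomials are replaced by semisimple conjugacy
classes, the factorization type by a map $\Phi$ to conjugacy classes
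of the Weyl group, and the $q$-shuffle by an element $x_q$ constructed
by Cellini \cite{Ce1}. The main case settled in \cite{F1} is type $C$
in odd characteristic (Theorem 4 there). That proof combines Cellini's
type $C$ formula \cite{Ce2}, a Lie algebra result \cite{F3} based on
bijections of Reiner \cite{R}, and two enumerations of irreducible
polynomials.

The full conjecture was then proved by Carter. His argument is
reported in \cite{F2} (see also \cite{C2}), and is the simplest one we
know of. It uses the Brauer complex, a subdivision of the fundamental
alcove whose maximal simplices parametrize the semisimple classes by a
theorem of Deriziotis \cite{De}. On this route one needs Deriziotis'
theorem first, and must then match the Weyl group element attached to
a simplex with a maximally split torus in a centralizer.

The purpose of this paper is to replace both steps by one elementary
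observation. The affine functions $h_\alpha$ which define the alcove
satisfy, at the relevant point $v$, the recursion
\[ q\,h_\alpha(v)=d_\alpha+h_{w\alpha}(v) \]
with integers $d_\alpha$. Cellini's inequalities say that all
$d_\alpha \geq 0$. A few lines (Lemma \ref{digit}) show that this
holds exactly when $v$ lies in the closed alcove and $w$ preserves the
set of roots with $h_\alpha(v)=0$, which is the condition that
computes $\Phi$. The proof uses no results on the Brauer complex, no
fixed point theorem, and no description of the simple roots of a
centralizer. Nor does it assume Steinberg's count of semisimple
classes \cite{St} or Cellini's theorem that $x_q$ is a probability
measure. These two results, like Deriziotis' theorem, come out as
by-products for split groups.

We emphasize that the theorem is due to Fulman and Carter, and that
the bijection obtained below is the one which the Brauer complex
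gives. The idea of studying the equation $qv=wv+y$ on the alcove in
this connection is from \cite{F1}. What is offered here is the short
way of proving that the bijection exists and respects $\Phi$.

Section \ref{background} gives the definitions and lists the textbook
facts to be used. Section \ref{main} contains the whole proof. Section
\ref{typeC} illustrates it in type $C$, and Section \ref{refine}
discusses Conjecture 2 of \cite{F1}.

\section{Background} \label{background}

Throughout, $G$ is a connected, semisimple, simply connected group of
rank $r$, defined and split over a field with $q$ elements and
characteristic $p$. Let $F$ be the Frobenius map, and fix a maximal
torus $T$ on which $F(t)=t^q$. Write $R$ for the root system, $W$ for
the Weyl group, $Y$ for the coroot lattice, and $V=Y \otimes
\mathbb{R}$. Let $\tilde{\Pi}$ consist of the simple roots and the
negative of the highest root (one for each component, if $R$ is
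reducible).

For $\alpha \in R$, let $\epsilon(\alpha)$ be $0$ if $\alpha$ is
positive and $1$ if $\alpha$ is negative. Put
\[ h_\alpha(v)=\ip{\alpha}{v}+\epsilon(\alpha), \qquad
A=\{v \in V \mid h_\alpha(v)>0 \mbox{ for all } \alpha \in R\}. \]
Thus $A$ is the fundamental alcove, and its closure $\bar{A}$ is
defined by the weak inequalities. Since $h_\alpha+h_{-\alpha}=1$, we
have $0<h_\alpha<1$ on $A$ and $0 \leq h_\alpha \leq 1$ on $\bar{A}$.

First we define Cellini's element, normalized as in \cite{F1},
\cite{F2}. Call a pair $(w,y) \in W \times Y$ {\it admissible} if
$\ip{\alpha}{y}+q\epsilon(\alpha) \geq 0$ for all $\alpha \in
\tilde{\Pi}$, with strict inequality whenever $w\alpha$ is negative
(that is, at the cyclic descents of $w$). The coefficient of $w$ in
$x_q$ is
\[ x_q(w)=\frac{1}{q^r}\,
|\{y \in Y \mid (w,y) \mbox{ is admissible}\}|. \]
Sorting the $y$ by the set $I \subseteq \tilde{\Pi}$ on which equality
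holds gives the form $q^{-r}\sum_I a_{q,I}$ used in those papers. In
terms of the integers
\[ d_\alpha=\ip{\alpha}{y}+q\epsilon(\alpha)-\epsilon(w\alpha)
\qquad (\alpha \in R), \]
the pair $(w,y)$ is admissible exactly when $d_\alpha \geq 0$ for all
$\alpha \in \tilde{\Pi}$.

Next we define $\Phi$. An $F$-stable maximal torus is {\it maximally
split} if it lies in an $F$-stable Borel subgroup. Given a semisimple
class $c$ of $G^F$, take $x \in c$ and a maximally split torus
$gTg^{-1}$ of $C_G(x)$. Then $g^{-1}F(g)$ normalizes $T$, and
$\Phi(c)$ is the conjugacy class of its image in $W$. The choices do
not matter (\cite{C1}, Sections 1.17 and 3.3).

Besides Lang's theorem and the basic theory of root systems and
reductive groups, we use the following facts.

\begin{enumerate}
\item (\cite{Bo}, V.3 and VI.2) The inequalities $h_\alpha>0$ with
$\alpha \in \tilde{\Pi}$ suffice to define $A$. The group $Y \rtimes
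W$ permutes the alcoves (the components of the complement of the
hyperplanes $\ip{\alpha}{v} \in \mathbb{Z}$) simply transitively. Each
of its orbits on $V$ meets $\bar{A}$ exactly once, and the stabilizer
of a point is generated by the reflections in those hyperplanes which
contain it.

\item (\cite{C1}, Section 3.1) Let $V_{p'}$ be the set of $v$ with $mv
\in Y$ for some integer $m$ prime to $p$. There is a $W$-equivariant
isomorphism $v \mapsto t_v$ from $V_{p'}/Y$ to $T$, and
$\alpha(t_v)=1$ if and only if $\alpha$ belongs to
\[ R(v)=\{\alpha \in R \mid \ip{\alpha}{v} \in \mathbb{Z}\}. \]

\item (\cite{C1}, Section 3.5) The group $C_G(t_v)$ is connected and
reductive, with root system $R(v)$ relative to $T$.

\item (\cite{C1}, 3.7.1--3.7.3) Taking $G$-conjugates in $T$ gives a
bijection from the semisimple classes of $G^F$ to the $F$-stable
orbits of $W$ on $T$.
\end{enumerate}

Call $v \in \bar{A} \cap V_{p'}$ {\it stable} if $qv-w^{-1}v \in Y$
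for some $w \in W$. By Facts 1, 2, and 4, the semisimple classes of
$G^F$ correspond bijectively to the stable points. The class $c(v)$
corresponding to $v$ is the one whose elements are $G$-conjugate to
$t_v$.

\section{Main Result} \label{main}

The goal of this section is the following statement, which is
Conjecture 1 of \cite{F1}. Taking $G^F=Sp(2n,q)$ with $q$ odd gives
Theorem 4 of that paper.

\begin{theorem} \label{thm} Let $c$ be uniformly distributed on the
semisimple conjugacy classes of $G^F$. Then every conjugacy class $C$
of $W$ satisfies
\[ {\rm Prob}(\Phi(c)=C)=\sum_{w \in C} x_q(w). \] \end{theorem}

Two lemmas are needed. Both concern the set
\[ P(v)=\{\alpha \in R \mid h_\alpha(v)=0\}. \]
Lemma \ref{phi} only unwinds the definition of $\Phi$. It is standard
(compare Lemma 1 of \cite{F2}), but we include the proof.

\begin{lemma} \label{phi} For each stable point $v$ there is exactly
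one $w \in W$ such that $qv-w^{-1}v \in Y$ and $wP(v)=P(v)$. Its
conjugacy class is $\Phi(c(v))$. \end{lemma}

\begin{proof} Fix $a \in A$. For $\alpha \in R(v)$ the value
$h_\alpha(v)$ is $0$ or $1$, and $\ip{\alpha}{a-v} =
h_\alpha(a)-h_\alpha(v)$ is positive or negative accordingly. Hence
$P(v)$ is a positive system of $R(v)$.

The solutions $w$ of $w(qv) \equiv v$ mod $Y$ form a coset $W(v)w_1$,
where $W(v)$ is the stabilizer of $v$ mod $Y$. By Fact 1, $W(v)$ is
the Weyl group of $R(v)$. As $v \in V_{p'}$ we have $R(qv)=R(v)$, so
$w_1R(v)=R(v)$. Since $W(v)$ is simply transitive on the positive
systems of $R(v)$, exactly one $w$ in the coset preserves $P(v)$.

Let $n$ represent this $w$ in the normalizer of $T$. The map
$F'(x)=nF(x)n^{-1}$ fixes $t_v$, preserves $T$, and sends each root
subgroup $U_\alpha$ to $U_{w\alpha}$. It therefore preserves the Borel
subgroup of $C_G(t_v)$ defined by $T$ and $P(v)$. By Lang's theorem
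$n=g^{-1}F(g)$ for some $g$, and then $F(gxg^{-1})=gF'(x)g^{-1}$. Thus
$gt_vg^{-1}$ lies in $c(v)$, and $gTg^{-1}$ is maximally split in its
centralizer. So $\Phi(c(v))$ is the class of $w$. \end{proof}

Lemma \ref{digit} is the heart of the argument. Note that $q-w^{-1}$
is invertible on $V$, because $w$ has finite order.

\begin{lemma} \label{digit} Let $(w,y) \in W \times Y$, and define $v
\in V$ by $qv=y+w^{-1}v$. Then $(w,y)$ is admissible if and only if $v
\in \bar{A}$ and $wP(v)=P(v)$. The number of admissible pairs is
$q^r$. \end{lemma}

\begin{proof} For $u \in V$ put $u'=(y+w^{-1}u)/q$. Expanding the
definitions gives
\begin{equation} \label{shift}
q\,h_\alpha(u')=d_\alpha+h_{w\alpha}(u) \qquad (\alpha \in R).
\end{equation}
First take any $u \in A$. Since $0<h_{w\alpha}(u)<1$, the integer
$d_\alpha$ is non-negative exactly when $h_\alpha(u')>0$. By Fact 1,
\[ (w,y) \mbox{ is admissible} \iff u' \in A \iff d_\alpha \geq 0
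\mbox{ for all } \alpha \in R. \]
In particular the alcove $y+w^{-1}A$ lies in $qA$ if $(w,y)$ is
admissible, and is disjoint from $qA$ otherwise. Comparing volumes,
there are $q^r$ admissible pairs.

Now take $u=v$, so that $u'=v$ and (\ref{shift}) reads
\begin{equation} \label{rec}
q\,h_\alpha(v)=d_\alpha+h_{w\alpha}(v) \qquad (\alpha \in R).
\end{equation}
Suppose that all $d_\alpha \geq 0$, and let $m$ be the least of the
numbers $h_\alpha(v)$. Then (\ref{rec}) gives $qm \geq m$, so $m \geq
0$ and $v \in \bar{A}$. If $h_\alpha(v)=0$, both terms on the right of
(\ref{rec}) must vanish. Hence $w$ maps the finite set $P(v)$ into,
and so onto, itself.

Conversely, suppose that $v \in \bar{A}$ and $wP(v)=P(v)$. If $\alpha
\in P(v)$, then (\ref{rec}) gives $d_\alpha=0$. If not, it gives
$d_\alpha>-h_{w\alpha}(v) \geq -1$. In both cases $d_\alpha \geq 0$.
\end{proof}

\noindent {\sc Proof of Theorem \ref{thm}:} Send a stable point $v$ to
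the pair $(w,\,qv-w^{-1}v)$, with $w$ as in Lemma \ref{phi}. This pair
is admissible by Lemma \ref{digit}, and it determines $v$.

Every admissible pair $(w,y)$ arises in this way. Indeed, by Lemma
\ref{digit} the point $v=(q-w^{-1})^{-1}y$ lies in $\bar{A}$ and
satisfies $wP(v)=P(v)$. If $w$ has order $N$, iterating $qv \equiv
w^{-1}v$ mod $Y$ gives $(q^N-1)v \in Y$. So $v$ is stable, and it is
sent to $(w,y)$.

Thus the semisimple classes $c$ are in bijection with the $q^r$
admissible pairs $(w,y)$, and by Lemma \ref{phi} the class of $w$ is
$\Phi(c)$. Counting the pairs with $w \in C$ and dividing by $q^r$
proves the theorem. $\Box$ \vspace{2 ex}

{\bf Remarks:}
\begin{enumerate}
\item Since $d_\alpha+d_{-\alpha}=q-1$, the $d_\alpha$ of an
admissible pair lie in $\{0,1,\cdots,q-1\}$. Iterating (\ref{rec})
gives the periodic base $q$ expansion
\[ h_\alpha(v)=\frac{d_\alpha}{q}+\frac{d_{w\alpha}}{q^2}
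+\frac{d_{w^2\alpha}}{q^3}+\cdots. \]
So the semisimple class is found by reading digits around the cycles
of $w$ on the roots, much as the necklaces of \cite{GR} are read
around the cycles of a permutation. (A link between $\Phi$ and
\cite{GR} in type $A$ is pointed out in \cite{F2}.) For positive
$\alpha$, the $d_\alpha$ are Shi's coordinates \cite{Sh} of the alcove
$y+w^{-1}A$.

\item The proof shows that $G^F$ has $q^r$ semisimple classes and that
the $x_q(w)$ sum to $1$. To recover Deriziotis' theorem, note that the
maximal simplices of the Brauer complex are the sets
$(y+w^{-1}\bar{A})/q$ with $(w,y)$ admissible. If such a simplex
contains a stable point $v$, then $qv=y+w^{-1}u$ for some $u \in
\bar{A}$ in the orbit of $v$, and Fact 1 forces $u=v$. Hence each
simplex contains just the stable point matched with it above.
\end{enumerate}

\section{An Example in Type $C$} \label{typeC}

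For $Sp(2n,q)$ one has $Y=\mathbb{Z}^n$, and $\bar{A}$ is given by
$\frac12 \geq v_1 \geq \cdots \geq v_n \geq 0$. View $w$ as a signed
permutation and put $v_{-i}=-v_i$. The point attached to an admissible
pair is the solution of
\[ qv_i=y_i+v_{w(i)} \qquad (1 \leq i \leq n). \]
The eigenvalues of $c(v)$ are the $\pm v_i$ mod $1$, regarded as roots
of unity in $\bar{F}_q$. Here are the nine admissible pairs for
$Sp(4,3)$.

\[ \begin{array}{c|c|c|l}
y & w(1),w(2) & v & \mbox{characteristic polynomial}\\ \hline
(0,0) & 1,2 & (0,0) & (z-1)^4\\
(1,0) & 1,2 & (1/2,0) & (z+1)^2(z-1)^2\\
(1,0) & -1,2 & (1/4,0) & (z^2+1)(z-1)^2\\
(1,0) & 2,1 & (3/8,1/8) & (z^2+z-1)(z^2-z-1)\\
(1,0) & -2,1 & (3/10,1/10) & z^4-z^3+z^2-z+1\\
(1,1) & 1,2 & (1/2,1/2) & (z+1)^4\\
(1,1) & 1,-2 & (1/2,1/4) & (z+1)^2(z^2+1)\\
(1,1) & 2,-1 & (2/5,1/5) & z^4+z^3+z^2+z+1\\
(1,1) & -2,-1 & (1/4,1/4) & (z^2+1)^2
\end{array} \]

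\section{From Conjugacy Classes to Elements of the Weyl Group}
\label{refine}

The last section of \cite{F1} asks for a natural element of $\Phi(c)$
whose distribution is $x_q$ itself. The bijection in the proof of
Theorem \ref{thm} supplies one in every type.

\begin{cor} \label{elt} Let $v$ be a uniformly chosen stable point,
and let $w$ be the unique element with $qv-w^{-1}v \in Y$ and
$wP(v)=P(v)$. Then $w \in \Phi(c(v))$, and $w$ has distribution $x_q$.
\end{cor}

Conjecture 2 of \cite{F1} proposes a different rule in type $A$,
namely to take the shortest $w$ with $qv-wv \in Y$. This fails for
$SL(4,3)$. Consider the stable points
\[ \tfrac18(3,1,1,-5), \qquad \tfrac18(5,-1,-1,-3). \]
For each of them, the solutions $w$ are the permutations exchanging
$\{1,4\}$ with $\{2,3\}$. These are $2143$, $2413$, $3142$, $3412$, of
lengths $2,3,3,4$. So the shortest element rule gives $2143$ mass at
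least $2/27$. On the other hand $(2143,y)$ is admissible only if
\[ y_1>y_2 \geq y_3>y_4, \qquad y_1-y_4<3, \qquad y_1+y_2+y_3+y_4=0, \]
whose only integer solution is $(1,0,0,-1)$. Thus $x_3(2143)=1/27$.
Since $2143$ is an involution, passing to inverses does not help. At
both points $P(v)=\{e_2-e_3,\,e_4-e_1\}$, and Corollary \ref{elt}
selects $3412$ instead.

\end{document}
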